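\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\UP}{\textup{\textsc{Upward Planarity}}}

\title{One Parameterized Algorithm for Upward Planarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chaplick, Di Giacomo, Frati, Ganian, Raftopoulou and Simonov proved that upward
planarity testing is fixed-parameter tractable in the number $\sigma$ of sources
and in the treedepth, and that it is in XP for treewidth. We give a short proof
of all three results, with their stated running times, by a single algorithm.
It rests on a reformulation in which every edge distributes one unit among its
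endpoints and its incident faces. The dependence on the number of sources
becomes subexponential: the algorithm runs in time
$(\sigma+1)^{O(\sqrt\sigma)}\cdot n^2$.
\end{abstract}

\section{Introduction}

An \emph{upward planar drawing} of a digraph has no crossings and shows each
edge as a curve that rises from its tail to its head. \UP\ asks whether a given
digraph has such a drawing. The problem is NP-complete~\cite{GT}, but it is
solvable in polynomial time if the planar embedding is prescribed~\cite{BDLM},
if there is only one source~\cite{BDMT,HL}, or if the underlying graph has
treewidth two~\cite{C+2,DGL}.

Chaplick et al.~\cite{C+} extended the last two cases to parameterized
algorithms. For a digraph with $n$ vertices, $\sigma$ sources, treewidth $\tw$
and treedepth $\td$, they state the running times\footnote{In the arXiv version
of~\cite{C+}, the base $1.45$ comes from bounding $\prod_i(72\sigma_i+54)$ by a
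constant multiple of $\prod_i\sigma_i$, where $\sum_i\sigma_i\le\sigma$. This
step fails when there are many factors: with $\sigma$ factors and all
$\sigma_i=1$, the first product is $126^\sigma$. Fixed-parameter tractability is
not affected, and Theorem~\ref{th:sources} shows that the stated bound is true.}
\[
O(\sigma\,1.45^\sigma\cdot n^2\log^3 n),\qquad n^{O(\tw)},\qquad
2^{O(\td^2)}\cdot n^2 .
\]
They traverse an SPQR-tree and describe each component by an eight-entry
``shape''. Rigid nodes are treated in two ways. For few sources, they classify
the ten shapes of source-free components, prove exchange rules for them, branch
on the other components, and build a flow network. For treewidth and treedepth,
they use a dynamic program. The treatment of parallel nodes was later simplified
for treewidth two~\cite{C+2}, and Jansen et al.~\cite{J+} showed that the
exponent $O(\tw)$ is optimal under the Exponential Time Hypothesis.

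\paragraph{Contribution.}
We present one algorithm whose running time is bounded by each of
\[
(\sigma+1)^{O(\sqrt\sigma)}\cdot n^2,\qquad (\sigma+1)^{O(\tw)}\cdot n^2,\qquad
2^{O(\td\cdot\tw)}\cdot n^2 .
\]
These imply the three bounds above. Two ideas make the proof short.

First, we remove angles from the problem. Every edge gives integer amounts, with
sum $1$, to its two endpoints and its two sides, and every vertex and internal
face must receive exactly $1$. A component of the SPQR-tree then behaves just
like an edge, and components are combined by adding numbers. No edge directions
have to be remembered. Parallel nodes and cut-vertices take a few lines each,
and series and rigid nodes are handled by the same dynamic program for sums.

Second, the graph on which this program runs has treewidth $O(\sqrt\sigma)$,
however large the treewidth of the input is. Hence no separate algorithm is
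needed for few sources. The classification of shapes, the exchange rules, the
branching and the flow network all disappear.

Several ingredients are borrowed. Feasible sets on an SPQR-tree come
from~\cite{DGL,C+}, and dynamic programming over the vertices, edges and faces
of a skeleton comes from~\cite{C+}. Our program is of the kind used for integer
programs of bounded incidence treewidth~\cite{GOR}. Parallel nodes are reduced
to constantly many patterns in~\cite{C+,C+2}, and reductions to blocks appear
in~\cite{HeL,C+}. Expansion is due to Bertolazzi et al.~\cite{BDMT}. Our second
idea extends their observation that the face-sink graph of an upward plane
single-source digraph is a forest, and combines it with the standard grid-minor
argument~\cite{DFHT}. No lemma of~\cite{C+} is used.

\paragraph{Paper Organization.}
Section~\ref{sec:prelim} states the known results that we need.
Section~\ref{sec:labels} gives the reformulation.
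Sections~\ref{sec:algo} and~\ref{sec:blocks} describe the algorithm, first for
blocks and then in general. Sections~\ref{sec:sources} and~\ref{sec:tw} analyze
it for the three parameters.

\section{Preliminaries}\label{sec:prelim}

Connectivity, paths, cycles, treewidth and treedepth refer to the underlying
undirected graph unless we say ``directed''. We may assume that the input $G_0$
is simple, connected, planar and acyclic, with $n\ge2$ vertices. The symbols
$n,\sigma,\tw,\td$ always refer to $G_0$. A \emph{block} is a maximal
biconnected subgraph or a bridge.

\subsection{Upward planar embeddings}

A planar embedding includes the choice of the outer face. It is \emph{upward} if
some upward planar drawing realizes it, and \emph{bimodal} if the incoming edges
are consecutive around each vertex. A \emph{switch} is a source or a sink. An
\emph{angle} of a face is a passage of its boundary walk through a vertex. It is
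delimited by two edges, which coincide at a vertex of degree one. Let $A(f)$ be
the number of angles of $f$ whose edges both enter the vertex. The following
characterization is also the starting point of~\cite{C+}.

\begin{theorem}[\cite{BDLM,DGL}]\label{th:char}
A planar embedding of a connected acyclic digraph is upward if and only if it is
bimodal and each switch can be assigned to an incident face so that every
internal face $f$ gets $A(f)-1$ switches and the outer face $h$ gets $A(h)+1$.
\end{theorem}

\subsection{Treewidth and treedepth}

A graph of treedepth $d$ has treewidth less than $d$, and its paths have fewer
than $2^d$ vertices~\cite{NO}. We use three further facts about undirected
graphs.

\begin{proposition}\label{pr:tw}
\begin{enumerate}
\item[(a)] \cite{B+} For a $k$-vertex graph $X$, a tree-decomposition with
$O(k)$ nodes and width $O(\tw(X)+1)$ can be computed in time
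$2^{O(\tw(X)+1)}\cdot k$.
\item[(b)] \cite{RST} A planar graph with no $t\times t$ grid minor has
treewidth $O(t)$.
\item[(c)] \cite{BR} Every simple planar graph $K$ with at least three vertices
is a spanning subgraph of a planar triangulation of treewidth at most
$\max\{3,\tw(K)\}$.
\end{enumerate}
\end{proposition}

\subsection{Expansion}

The \emph{expansion} of $G_0$ replaces every non-switch vertex $v$ by a
\emph{special} edge $(v^-,v^+)$, where $v^-$ takes the incoming and $v^+$ the
outgoing edges of $v$. The other edges are \emph{ordinary}. A vertex is
\emph{free} in a graph if no special edge of that graph is incident to it. The
expansion is acyclic, its special edges form a matching, and:
\begin{description}
\item[E1] A special edge is the only edge leaving its tail and the only edge
entering its head.
\item[E2] Every free vertex is a switch.
\end{description}
We call a digraph with these properties \emph{expanded}. Its planar embeddings
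are all bimodal. Its subgraphs are expanded too, since deleting a special edge
turns both endpoints into switches.

\begin{lemma}\label{le:exp}
The expansion $G$ of $G_0$ is upward planar if and only if $G_0$ is. Every block
$B$ of $G$ has at most $\sigma$ sources, treewidth at most $2\,\tw+1$, and
treedepth at most $2\,\td$.
\end{lemma}
\begin{proof}
Contracting the special edges maps the planar embeddings of $G$ onto the bimodal
planar embeddings of $G_0$. It preserves the faces, the numbers $A(f)$, the
switches and their incident faces. So the first claim follows from
Theorem~\ref{th:char}. The two width bounds follow by writing $v^-,v^+$ in place
of $v$ in a decomposition of $G_0$.

From a source $s$ of $B$, follow edges backwards in $G$ until a source of $G$ is
reached. This walk uses no edge of $B$, because it could return to $B$ only
through $s$, closing a directed cycle. Distinct vertices of $B$ lie in distinct
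components of $G-E(B)$. Hence distinct sources of $B$ lead to distinct sources
of $G$, of which there are $\sigma$.
\end{proof}

\subsection{SPQR-trees}

Let $s,t$ be adjacent vertices of a planar block $B$. Take the SPQR-tree of $B$
plus a second edge $st$, delete the leaf of that new edge, and root the tree at
the leaf's neighbor. We need the following standard properties~\cite{DT,GM}.

Each node $\mu$ has two \emph{poles} and a \emph{pertinent graph}
$B_\mu\subseteq B$, which contains all edges of $B$ at its non-pole vertices.
Adding a \emph{reference edge} between the poles gives a biconnected multigraph
$B_\mu^+$. The root has poles $s,t$ and pertinent graph $B$. At a leaf
(Q-node), $B_\mu$ is a single edge.

Every other node has a \emph{skeleton} $K$, made of the reference edge and one
\emph{virtual edge} for each child, joining the poles of that child. We identify
a virtual edge $e$ with its child. Replacing every $e$ by $B_e$ turns $K$ into
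$B_\mu^+$. The skeleton is a bundle of parallel edges (P-node), a cycle of
length at least three (S-node), or a simple triconnected graph (R-node). In the
last two cases, its embedding in the sphere is unique up to reflection. The
embeddings of $B_\mu^+$ in the sphere arise from independent choices of
embeddings of $K$ and of all $B_e^+$. The tree and its skeletons have total size
$O(|E(B)|)$ and can be computed in linear time.

\section{The Labels of Edges and Components}\label{sec:labels}

A \emph{label} of an edge, read from its endpoint $u$ to its endpoint $v$, is an
integer tuple $(a,b,\ell,r)$ with sum $1$. The edge \emph{gives} $a$ to $u$, $b$
to $v$, $\ell$ to its left side and $r$ to its right side. Read from $v$ to $u$,
the same label is $(b,a,r,\ell)$. In an embedding, a vertex or face
\emph{receives} the sum of the amounts given to it.

In an expanded digraph, the following labels are \emph{allowed}, read from tail
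to head:
\begin{itemize}
\item on a special edge, only $(1,1,-1,0)$;
\item on an ordinary edge, every $(a,b,1-a-b,0)$ with $a,b\in\{0,1\}$ that gives
$0$ to each non-free endpoint.
\end{itemize}
A \emph{labeling} picks an allowed label for each edge. It is \emph{balanced} if
every vertex and every internal face receives $1$. Intuitively, each edge of an
upward drawing hands a unit to the face on its left, and each vertex takes a
unit from the face on its left.

By Euler's formula, a connected plane graph with $m$ edges has $m+1$ vertices
and internal faces in total. Since the edges give $m$ in total, we have:

\begin{observation}\label{ob:euler}
If a vertex $v$ receives $a$, and all other vertices and all internal faces
receive $1$, then the outer face receives $-a$.
\end{observation}

\begin{lemma}\label{le:balanced}
A planar embedding of a connected expanded digraph with at least one edge is
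upward if and only if it has a balanced labeling.
\end{lemma}
\begin{proof}
A labeling in which all vertices receive $1$ amounts to each vertex selecting
one incident edge, which must be its special edge if it has one. Assign each
vertex to the face on the left of its selected edge. Then a face $f$ receives
the number of edges with $f$ on their left, minus the number of vertices
assigned to $f$.

Walk around $f$, keeping it on the left. The edges with $f$ on their left are
those traversed forward. Exactly $A(f)$ of them are followed by a backward edge.
Each of the others is followed by a forward edge, and by E1 and E2 this happens
exactly once at each non-switch vertex whose special edge has $f$ on its left.
These are the non-switch vertices assigned to $f$. Hence $f$ receives $A(f)$
minus the number of switches assigned to $f$.

A switch can be assigned to any incident face, by selecting the forward edge of
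an angle in that face. (A non-free switch has degree one.) So the condition of
Theorem~\ref{th:char} says that, for some selection, all internal faces receive
$1$ and the outer face receives $-1$. The last requirement is automatic by
Observation~\ref{ob:euler}.
\end{proof}

From now on, $B$ is a block of the expansion of $G_0$, viewed as an expanded
digraph by itself. Put
\[
\Delta=1+\min\{\sigma,4^{\td}\}.
\]
This number is used only in the analysis. Let $Q$ be a path or cycle of $B$,
traversed in some direction, whose edges carry arbitrary allowed labels. Only
forward edges give anything to the left of $Q$. For a forward edge with label
$(a,b,1-a-b,0)$, we \emph{charge} $-a$ to its tail and $1-b$ to its head. The
amount given to the left of $Q$ is then the sum of the charges of its vertices.

\begin{lemma}\label{le:charge}
If $Q$ both arrives at and leaves a vertex $x$ that is not a source of $B$, then
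$x$ has non-negative charge. The amount given to the left of $Q$ is at least
$-\Delta$.
\end{lemma}
\begin{proof}
We only need to consider the case that $Q$ leaves $x$ by a forward edge $e$ that
gives $1$ to $x$. As $x$ is neither a source nor a sink, it is not free, so $e$
is special. By E1, $Q$ arrives at $x$ by a forward ordinary edge. That edge
gives $0$ to $x$, so the charge of $x$ is $1-1=0$.

Every charge is at least $-1$, and the last vertex of a path has non-negative
charge. So only sources and the first vertex of a path can have negative charge,
and the total is at least $-\sigma-1$. It is also at least $-|V(Q)|>-4^{\td}$,
by Lemma~\ref{le:exp}.
\end{proof}

Now let $\mu$ be a node of an SPQR-tree of $B$ with poles $u,v$, and embed
$B_\mu^+$ in the sphere. Each of the two faces at the reference edge is bounded
by that edge and a path from $u$ to $v$. The \emph{left face} lies to the left
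of its path, and the \emph{right face} lies to the right of its path. A labeling
of $B_\mu$, with labels allowed in $B$, is \emph{good} if all other faces and
all non-pole vertices receive $1$, and each pole receives $0$ or $1$. Its
\emph{value} $(a,b,\ell,r)$ lists the amounts received by $u$, by $v$, by the
left face and by the right face. The \emph{feasible set} $\F_\mu$ consists of
the values of all good labelings in all embeddings.

By Euler's formula, exactly $|E(B_\mu)|-1$ vertices and faces are required to
receive $1$. Together with Lemma~\ref{le:charge}, this shows that every value
satisfies
\begin{equation}\label{eq:value}
a+b+\ell+r=1,\qquad a,b\in\{0,1\},\qquad \ell,r\ge-\Delta .
\end{equation}
Thus $\F_\mu$ is a set of $O(\Delta)$ labels for an edge $uv$. We define good
labelings of a skeleton, and their values, in the same way, allowing on each
virtual edge $e$ the labels in $\F_e$.

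\begin{observation}\label{ob:compose}
If $\mu$ has skeleton $K$, then $\F_\mu$ is the set of values of good labelings
of $K$, over all embeddings of $K$.
\end{observation}
\begin{proof}
A vertex or face of $B_\mu^+$ is either interior to a single $B_e$, or
corresponds to a vertex or face of $K$. Vertices are never given negative
amounts. Hence a labeling of $B_\mu$ is good if and only if its restrictions to
the graphs $B_e$ are good and their values form a good labeling of $K$. The
labelings of $B_\mu$ and $K$ then have the same value.
\end{proof}

\section{General Algorithm}\label{sec:algo}

We compute the feasible sets from the leaves to the root. For a Q-node, $\F_\mu$
is the set of allowed labels of its edge. Let $\mu$ be another node, with
skeleton $K$ and $k$ children. We assume that their feasible sets are known and
non-empty, since otherwise $\F_\mu=\emptyset$.

\paragraph{P-node.}
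Here the only difficulty is to choose the order of the children.

\begin{lemma}\label{le:P}
For a P-node $\mu$, the set $\F_\mu$ can be computed in time $O(\Delta^2k)$.
\end{lemma}
\begin{proof}
Suppose that the virtual edges have labels $(a_i,b_i,\ell_i,r_i)$ from left to
right. The face between edges $i$ and $i+1$ receives $1$ if and only if
$r_i+\ell_{i+1}=1$, that is,
\[
\ell_{i+1}=\ell_i+a_i+b_i .
\]
View the $i$-th label as a \emph{step} from the integer $\ell_i$ to
$\ell_i+a_i+b_i$. Then a tuple $(a,b,\ell,r)$ satisfying~\eqref{eq:value} is
feasible if and only if the children can pick steps with $\sum a_i=a$ and
$\sum b_i=b$ that, in some order, form a walk starting at $\ell$.

We try the $O(\Delta)$ tuples in which $\ell$ is the start of some child's step.
The tuple determines the non-zero steps of the walk unless $a=b=1$. In that case
there are three patterns for their pairs $(a_i,b_i)$: one step $(1,1)$, or steps
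$(1,0)$ and $(0,1)$ in either order. Fix the pattern. Its at most two non-zero
steps must be supplied by distinct children, and every other child must supply a
zero-length step at one of the at most three visited integers. To test this,
scan the children and maintain which subsets of the non-zero steps can have been
supplied so far. This takes time $O(\Delta k)$.
\end{proof}

\paragraph{S-node and R-node.}
Fix one of the at most two embeddings of $K$, and call its vertices and faces
\emph{sites}. The \emph{dependency graph} $X$ has a node for each site and each
virtual edge. It links $e$ to a site $z$ if the labels in $\F_e$ do not all give
the same amount to $z$. Each virtual edge has at most four neighbors in $X$.

\begin{lemma}\label{le:SR}
Let $\mu$ be an S-node or R-node whose dependency graphs have treewidth at most
$w$, where $w\ge1$. Then $\F_\mu$ can be computed in time $\Delta^{O(w)}\cdot k$.
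\end{lemma}
\begin{proof}
Treat each embedding of $K$ separately. Let $m(e,z)$ be the least amount that a
label in $\F_e$ gives to the site $z$, and let $m(z)=\sum_e m(e,z)$. We claim
that $m(z)\ge-\Delta$. For a vertex, $m(z)\ge0$. For a face $z$, choose for each
virtual edge $e$ of $z$ an embedding and a good labeling of $B_e$ that attain
$m(e,z)$. The boundary paths facing $z$ join into a path or cycle of $B$ that
gives $m(z)$ to its left. So Lemma~\ref{le:charge} applies.

We test every label $(a,b,\ell,r)$ with $a,b\in\{0,1\}$ in which $\ell$ and $r$
are at least the numbers $m(z)$ of the left and right face, respectively. There
are $O(\Delta)$ such labels. Each prescribes the amount that every site must
receive, its \emph{demand}, which is at most $\Delta+1$. Subtract $m(e,z)$ from
all amounts that $e$ can give to $z$, and subtract $m(z)$ from the demand of
$z$. Now all amounts are non-negative, all demands are at most $2\Delta+1$, and
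an edge gives non-zero amounts only to its neighbors in $X$. Reject if a demand
is negative.

By Proposition~\ref{pr:tw}(a), compute a rooted binary tree-decomposition of $X$
with width $O(w)$, $O(k)$ nodes and an empty root bag. Attach each virtual edge
to a node whose bag contains it, duplicating nodes so that each gets at most one
edge. Then replace every virtual edge, in all bags, by its neighbors. The bags
still have size $O(w)$. The bags containing a site $z$ still form a subtree, and
all neighbors of $z$ are attached to nodes of that subtree.

For a node $x$, consider the choices of labels for the edges attached at or
below $x$ that exceed no demand and meet the demand of every site occurring only
strictly below $x$. The \emph{record} of such a choice lists the amounts
received by the sites in the bag of $x$. There are at most $(2\Delta+2)^{O(w)}$
records. To compute them, add in all possible ways one record of each child of
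$x$ and a label of the edge attached to $x$, if any. Keep the sums that exceed
no demand and meet the demands of the sites that leave the bag, and drop those
sites. The tested label is feasible for this embedding exactly if the root has a
record.
\end{proof}

\section{Extension to Digraphs with Cut-Vertices}\label{sec:blocks}

For a block $B$ and a vertex $v$ of $B$, let $D(B,v)$ be the set of
$a\in\{0,1\}$ with the following property: $B$ has a planar embedding with $v$
on the outer face, and a labeling in which $v$ receives $a$ while all other
vertices and all internal faces receive $1$. If $v$ is on the outer face, then
so is a neighbor of $v$. Hence $a\in D(B,v)$ if and only if, for some neighbor
$t$ of $v$, the root of the SPQR-tree with poles $v,t$ has a feasible value of
the form $(a,1,\ell,r)$.

Let $G$ be a connected union of at least two blocks of the expansion. A
\emph{leaf block} $B$ of $G$ contains exactly one cut-vertex $v$ of $G$. Let
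$G'$ be the union of the other blocks. Call $B$ \emph{removable} if
$0\in D(B,v)$, or if $1\in D(B,v)$ and $v$ is free in $G'$.

\begin{lemma}\label{le:blocks}
\textup{(a)} If $B$ is removable, then $G$ is upward planar if and only if $G'$
is. \textup{(b)} If $G$ is upward planar, then it has a removable leaf block.
\end{lemma}
\begin{proof}
(a) Subgraphs of upward planar digraphs are upward planar. Conversely, take an
embedding of $G'$ with a balanced labeling, and an embedding and labeling of $B$
that witness removability with $a\in D(B,v)$. By Observation~\ref{ob:euler}, $B$
gives $-a$ to its outer face.

If $a=0$, then $v$ is free in $B$. Insert $B$ into any face of $G'$ at $v$. If
$a=1$, then $v$ is free in $G'$ and receives its unit from an ordinary edge. Let
that edge give the unit to the face $f$ on its left instead, and insert $B$ into
$f$ at $v$. In both cases, one of $B,G'$ has no special edge at $v$ and gives
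nothing to $v$, so all labels are allowed in $G$. The labeling is balanced, and
Lemma~\ref{le:balanced} applies.

(b) Take an upward planar drawing of $G$ and a balanced labeling. Choose a leaf
block $B$, with cut-vertex $v$, for which the union of its drawing and its
internal faces is inclusion-minimal. No internal face of $B$ contains an edge of
$G'$. Otherwise it would contain a whole component of $G-v$, which together with
$v$ contains a leaf block, contradicting minimality. So the internal faces of
$B$ are faces of $G$, and $v$ is on the outer face of $B$. Restricting the
labeling to $B$ shows that $a\in D(B,v)$, where $a$ is the amount that $B$ gives
to $v$. If $a=1$, then $G'$ gives nothing to $v$, so $v$ is free in $G'$.
\end{proof}

\begin{lemma}\label{le:main}
There is an algorithm that solves \UP\ in time $\Delta^{O(w)}\cdot n^2$, where
$w\ge1$ is any upper bound on the treewidth of the dependency graphs that it
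constructs.
\end{lemma}
\begin{proof}
Expand $G_0$. For each block $B$ and each ordered pair of adjacent vertices of
$B$, compute the feasible sets of the SPQR-tree with these poles. By
Lemmata~\ref{le:P} and~\ref{le:SR}, this yields all sets $D(B,v)$ in time
$\Delta^{O(w)}\sum_B|E(B)|^2\le\Delta^{O(w)}\cdot n^2$.

While several blocks remain, delete a removable leaf block, keeping its
cut-vertex, and reject if there is none. Each of the $O(n)$ rounds takes time
$O(n)$. When one block $B$ remains, accept if and only if $1\in D(B,v)$ for some
$v$. Correctness follows from Lemmata~\ref{le:exp}, \ref{le:balanced}
and~\ref{le:blocks}.
\end{proof}

\section{The Bound in Terms of the Number of Sources}\label{sec:sources}

It remains to bound $w$. We first show that certain source-free components, like
single directed edges, give nothing to their right. Say that $B_\mu$
\emph{enters} its pole $v$ if all edges of $B_\mu$ at $v$ are incoming, or if
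$B_\mu$ contains a special edge with head $v$.

\begin{lemma}\label{le:enter}
Let $\mu$ have poles $u,v$. Suppose that $B_\mu$ enters $v$ and that none of its
non-pole vertices is a source. Then $B_\mu$ has a directed path from $u$ to $v$,
and every $(a,b,\ell,r)\in\F_\mu$ has $r=0$.
\end{lemma}
\begin{proof}
Every vertex of $B_\mu$ other than $u$ has an incoming edge in $B_\mu$. By
acyclicity, following edges backwards from $v$ leads to $u$.

Fix a good labeling with value $(a,b,\ell,r)$. By Lemma~\ref{le:charge}, the
non-pole vertices of both boundary paths have non-negative charge.

Traverse the path of the right face from $v$ to $u$, so that this face is on the
left. The last vertex $u$ has non-negative charge. So does $v$: if $B_\mu$ has
an edge leaving $v$, then that edge is ordinary and $v$ is not free, so the edge
gives $0$ to $v$. Hence $r\ge0$.

Now traverse the path of the left face from $u$ to $v$. The charge of $u$ is at
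least $-a$. The charge of $v$ is at least $1-b$. This is clear if $b=1$. If
$b=0$, then $B_\mu$ has no special edge at $v$, so all its edges at $v$ are
incoming, and the last edge of the path charges $1$ to $v$. Hence
$\ell\ge1-a-b$, which by~\eqref{eq:value} means $r\le0$.
\end{proof}

Let $K$ be an embedded skeleton of an S-node or R-node, with dependency graph
$X$. Let $Y$ be the graph that links every edge of $K$ to its two endpoints and
its two faces. Then $X\subseteq Y$. The graph $Y$ has a natural plane drawing,
with one quadrilateral face $y,e,f,e'$ for each angle of $K$. Here $y$ is the
vertex of the angle, $f$ is its face, and $e,e'$ are its edges. We denote this
quadrilateral by $(y,f)$.

\begin{lemma}\label{le:sqrt}
Every dependency graph has treewidth $O(\sqrt\sigma)$.
\end{lemma}
\begin{proof}
Throughout, sources and sinks are those of $B$. A non-free vertex of $K$ is
isolated in $X$, because $B_e$ gives it $1$ or $0$ according to whether $B_e$
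contains its special edge. Let $X'$ arise from $X$ by deleting the sources and
all isolated nodes. The only vertices of $K$ left in $X'$ are sinks.

Call the faces of $X'\subseteq Y$ \emph{regions}. Every quadrilateral lies in a
region, every region contains a quadrilateral, and all quadrilaterals at a
non-sink vertex of $K$ lie in the same region. Call an edge $e$ of $K$
\emph{exceptional} if it is the reference edge or if a non-pole vertex of $B_e$
is a source. There are at most $\sigma+1$ such edges. \emph{Mark} each region
that contains a quadrilateral at a source or at an exceptional edge. At most
$\sigma+4(\sigma+1)$ regions are marked.

We claim that every region is marked. Suppose that $Z$ is not. Choose a
quadrilateral $(y,f)$ in $Z$ with $y$ earliest in a topological order of $B$.
Then $y$ is not a source. We find a non-exceptional edge $e=xy$ of $K$ such that
$B_e$ enters $y$ and $(y,g)$ lies in $Z$, where $g$ is the face to the right of
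$e$ read from $x$ to $y$.
\begin{itemize}
\item If $y$ is a sink, take the edge by which we arrive at $y$ when walking
around $f$ with $f$ on the right. Then $g=f$.
\item Otherwise, all quadrilaterals at $y$ lie in $Z$, so no edge of $K$ at $y$
is exceptional. In particular $y$ is not a pole, so its special edge lies in
$B_{e'}$ for a virtual edge $e'$ at $y$. If $y$ is the head of the special edge,
take $e=e'$. If it is the tail, take any other edge of $K$ at $y$ and use E1.
\end{itemize}
By Lemma~\ref{le:enter}, $x$ precedes $y$, and $e$ always gives $0$ to $g$. So
the link $eg$ is absent from $X$. This link is a common side of $(y,g)$ and
$(x,g)$. Hence $(x,g)$ lies in $Z$, contradicting the choice of $y$.

Thus $X'$ has at most $5\sigma+4$ faces. By Euler's formula, deleting at most
$5\sigma+3$ links turns it into a forest. Counting the deleted sources, $X$ has
at most $6\sigma+3$ disjoint cycles. A $2t\times2t$ grid minor would give $t^2$
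disjoint cycles. As $X$ is planar, Proposition~\ref{pr:tw}(b) completes the
proof.
\end{proof}

\begin{theorem}\label{th:sources}
\UP\ can be solved in time $(\sigma+1)^{O(\sqrt\sigma)}\cdot n^2$, and hence in
time $O(1.45^\sigma\cdot n^2)$, for digraphs with $n$ vertices and $\sigma$
sources.
\end{theorem}
\begin{proof}
Combine Lemmata~\ref{le:main} and~\ref{le:sqrt} with $\Delta\le\sigma+1$. The
second bound follows because $\sqrt\sigma\log(\sigma+1)=o(\sigma)$.
\end{proof}

\section{The Bounds in Terms of Treewidth and Treedepth}\label{sec:tw}

\begin{lemma}\label{le:tw}
Every dependency graph has treewidth $O(\tw)$.
\end{lemma}
\begin{proof}
Let $K$ and $Y\supseteq X$ be as above. Without its reference edge, $K$ is a
minor of $B$, so $\tw(K)\le2\,\tw+2$. By Proposition~\ref{pr:tw}(c), $K$ spans a
plane triangulation $T$ that has a tree-decomposition of width $O(\tw)$. Since
the embedding of $K$ is unique up to reflection, we may assume that $T$ extends
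it.

For each edge $e$ of $T$, add the following nodes of $Y$ to all bags that
contain both endpoints of $e$: the one or two faces of $K$ whose closure
contains $e$, and $e$ itself if it belongs to $K$. A bag with $p$ vertices spans
at most $3p$ edges, so it grows to size at most $10p$. Every link of $Y$ is now
covered by a bag. The bags containing an edge of $K$ form an intersection of two
subtrees, hence a subtree. The bags containing a face $f$ also form a subtree,
because each triangle of $T$ is contained in a bag and the triangles inside $f$
are connected through shared edges. So we have a tree-decomposition of $Y$ of
width $O(\tw)$.
\end{proof}

\begin{theorem}\label{th:tw}
\UP\ can be solved in time $(\sigma+1)^{O(\tw)}\cdot n^2$ and in time
$2^{O(\td\cdot\tw)}\cdot n^2$. In particular, it can be solved in time
$n^{O(\tw)}$ and in time $2^{O(\td^2)}\cdot n^2$.
\end{theorem}
\begin{proof}
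Combine Lemmata~\ref{le:main} and~\ref{le:tw} with $\Delta\le\sigma+1\le n$,
with $\Delta\le1+4^{\td}$, and with $\tw<\td$.
\end{proof}

\section{Concluding Remarks}

The three parameters enter the proof only through two quantities: the range
$\Delta$ of the partial sums and the treewidth of the dependency graphs. The
algorithm needs to know neither in advance. Tracing back its choices gives an
upward embedding whenever one exists.

Our bounds are asymptotic, and we have not optimized the constants in the
exponents. We leave open whether the logarithm can be removed from the exponent
$O(\sqrt\sigma\log(\sigma+1))$ of Theorem~\ref{th:sources}, and whether \UP\ has
a kernel of size polynomial in $\sigma$.

\end{document}
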